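\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem*{mainagain}{Theorem 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\SFH}{SFH}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\newcommand{\HF}{\widehat{\operatorname{HF}}}
\newcommand{\HFK}{\widehat{\operatorname{HFK}}}
\newcommand{\HFL}{\widehat{\operatorname{HFL}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\overline{\Sigma}}

\begin{document}

\title[Heegaard Floer minimal knots]{A short proof of the classification of Heegaard Floer minimal knots in sutured manifolds}
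\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binns proved that a Heegaard Floer minimal knot in a balanced sutured manifold lies in a closed connected summand, where it is Floer simple. We give a short proof of this theorem. A chain-level identity shows that minimality makes the homological action of an arc acyclic. By work of Ni, no such action is acyclic on a taut sutured manifold.
\end{abstract}

\maketitle

A rationally null-homologous knot $K$ in a closed oriented $3$-manifold $M$ filters the Heegaard Floer complex of $M$. The homology of the associated graded complex is the knot Floer homology of Ozsv\'ath--Szab\'o~\cite{OSknot} and Rasmussen~\cite{Ras}, so that
\begin{equation}\label{eq:closed}
\rank\HFK(K,M)\geq\rank\HF(M).
\end{equation}
Knots attaining equality are called \emph{Floer simple}. They include the cores of the Heegaard solid tori of lens spaces, whereas in $S^3$ genus detection leaves only the unknot~\cite{OSgenus}.

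There is a parallel inequality for Juh\'asz's sutured Floer homology~\cite{Juh06}. Let $K$ be a knot in a balanced sutured manifold $(Y,\gamma)$, and let $(Y(K),\gamma(K))$ be its exterior, with two oppositely oriented meridians added to the sutures. If the rational homology class of $K$ comes from $\partial Y$, then
\begin{equation}\label{eq:sutured}
\rank\SFH(Y(K),\gamma(K))\geq2\rank\SFH(Y,\gamma).
\end{equation}
Here $K$ is called \emph{Floer minimal} if equality holds. Binns showed that, when the ranks are non-zero, all such knots come from Floer simple knots in closed manifolds. The purpose of this paper is to give a simpler proof of his theorem.

\begin{introthm}[Binns~\cite{Binns}]\label{thm:main}
Let $(Y,\gamma)$ be a balanced sutured manifold, and let $K\subset Y$ be a knot whose class in $H_1(Y;\Q)/H_1(\partial Y;\Q)$ vanishes. Assume that
\[
\rank\SFH(Y(K),\gamma(K))=2\rank\SFH(Y,\gamma)\neq0.
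\]
Then $(Y,\gamma)=M\#(Y',\gamma)$, where $M$ is closed and contains $K$ as a Floer simple knot.
\end{introthm}

The proof in~\cite{Binns} uses a hierarchy adapted to $K$, following Scharlemann~\cite{Sch} and Li--Xie--Zhang~\cite{LXZ}. It carries the rank equality along this hierarchy until a decomposing surface meets $K$, and then compares extremal relative $\mathrm{Spin}^c$ gradings. Our proof needs no hierarchy adapted to $K$, no induction on pairs $(Y,K)$, and no Chern class computation. It compares two statements about Ni's homological action $A_\zeta$ on $\SFH(Y(K),\gamma(K))$, where $\zeta$ is an arc from $K$ to $\partial Y$.
\begin{enumerate}
\item[(a)] If $K$ is Floer minimal, then $\ker A_\zeta=\im A_\zeta$.
\item[(b)] If $Y(K)$ is taut, then $\ker A_\zeta\neq\im A_\zeta$.
\end{enumerate}
Statement (b) is a known property of all taut balanced sutured manifolds and has nothing to do with $K$; see Ni~\cite{Ni} and Wang~\cite{Wang}. Statement (a) is what we add, and it is proved in a single Heegaard diagram. Once disks may cross the two basepoints of $K$, with weights $U$ and $V$, the action becomes a null-homotopy of $UV$. Minimality lets us remove the terms of the differential that are linear in $U$ and $V$, and the coefficient of $UV$ then gives (a).

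The two-step plan is that of Li--Xie--Zhang~\cite{LXZ}, who were inspired in turn by~\cite{Wang}. They proved an instanton version of Theorem~\ref{thm:main}, using local coefficients and a hypothesis on the homotopy class of $K$. The null-homotopy that we use in place of local coefficients is a sutured form of Zemke's relation for relative homology maps~\cite[Section 5]{Zemke}.

Chen~\cite{Chen} has recently applied Theorem~\ref{thm:main} to show that Floer simple knots in closed irreducible manifolds with non-zero Thurston norm are trivial. A more immediate consequence, implicit in~\cite{Binns}, concerns links.

\begin{introcor}
Let $L\subset S^3$ be a non-empty link and let $K$ be a knot in its complement. If $\rank\HFL(L\cup K)=2\rank\HFL(L)$, then $K$ is an unknot split from $L$.
\end{introcor}

\begin{proof}
The first homology of the exterior of $L$ is generated by meridians. Its sutured Floer homology is $\HFL(L)$, which is non-zero by \eqref{eq:closed} and \eqref{eq:sutured}. Theorem~\ref{thm:main} thus gives a sphere separating $K$ from $L$. By Alexander's theorem $M=S^3$, so the Floer simple knot $K$ is trivial.
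\end{proof}

Section~\ref{sec:background} states the results that we quote and draws two consequences from them. Section~\ref{sec:proof} proves (a) and Theorem~\ref{thm:main}. No result of~\cite{Binns} or~\cite{LXZ} is used.

\section{Sutured manifolds and their Floer homology}\label{sec:background}

We fix conventions in Section~\ref{sub:manifolds} and collect the Floer theoretic input in Section~\ref{sub:floer}. As in~\cite{Binns}, Floer homology has coefficients in $\F=\Z/2$.

\subsection{Sutured manifolds}\label{sub:manifolds}

Manifolds are compact and oriented. Our sutured manifolds~\cite{Gabai} have no closed components, have only annular sutures, and have a suture on every boundary component. We often omit the sutures from the notation. Such a manifold is \emph{balanced} if $\chi(R_+)=\chi(R_-)$. It is \emph{taut} if it is irreducible and $R_\pm$ are incompressible and Thurston norm minimizing. A \emph{product disk} is a properly embedded disk whose boundary crosses the sutures exactly twice. If $N$ is connected, and either closed or sutured, then $N^\circ$ denotes $N$ minus an open ball, with one suture on the new boundary sphere.

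A Heegaard diagram $(\Sigma,\alpha,\beta)$ presents a sutured manifold as $\Sigma\times[-1,1]$ with $2$-handles attached along $\alpha\times\{-1\}$ and $\beta\times\{1\}$. The sutures correspond to the circles of $\partial\Sigma$, and $R_-$ and $R_+$ are the results of surgering $\Sigma$ along $\alpha$ and $\beta$ respectively. In particular, the manifold is balanced exactly when $|\alpha|=|\beta|$.

A \emph{domain} is an integer combination of those regions of $\Sigma\setminus(\alpha\cup\beta)$ that miss $\partial\Sigma$. It is \emph{periodic} if its boundary is a combination of whole $\alpha$ and $\beta$ curves. The diagram is \emph{admissible} if every non-zero periodic domain has coefficients of both signs. Every balanced sutured manifold has an admissible diagram~\cite{Juh06}.

\subsection{Sutured Floer homology}\label{sub:floer}

Take an admissible diagram for a balanced sutured manifold $N$ and a generic almost complex structure. Let $C$ be the $\F$-vector space with basis $\mathbb T_\alpha\cap\mathbb T_\beta$, and let $D_i(\x,\y)$ be the set of domains of Maslov index $i$ from $\x$ to $\y$. For $\phi\in D_1(\x,\y)$, let $m(\phi)\in\F$ count the holomorphic representatives of $\phi$ up to translation. It vanishes unless $\phi\geq0$. Then $\SFH(N)$ is the homology of $C$ with differential
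\[
d\x=\sum_{\y}\sum_{\phi\in D_1(\x,\y)}m(\phi)\,\y .
\]
For a disjoint union of balanced manifolds, the complex is the tensor product of their complexes.

\begin{theorem}[Juh\'asz {\cite[Section 9]{Juh06}}]\label{thm:juhasz}
Let $N$ be a balanced sutured manifold and let $M$ be closed and connected.
\begin{enumerate}
\item[(i)] $\SFH(M^\circ)\cong\HF(M)$, and $\SFH(M(K))\cong\HFK(K,M)$ for a knot $K\subset M$.
\item[(ii)] If $N$ is a product, then $\rank\SFH(N)=1$.
\item[(iii)] Decomposing $N$ along a product disk gives a balanced sutured manifold with the same sutured Floer homology.
\item[(iv)] If $N$ is connected, then $\rank\SFH(N^\circ)=2\rank\SFH(N)$.
\item[(v)] If $N$ is irreducible and $\SFH(N)\neq0$, then $N$ is taut.
\end{enumerate}
\end{theorem}

The summands of a balanced manifold need not be balanced, so we put the connected sum formula~\cite[Proposition 9.15]{Juh06} in a form that allows for this. For $N$ connected, and either closed or sutured, set $r(N)=\rank\SFH(N^\circ)$ if $N^\circ$ is balanced, and $r(N)=0$ otherwise. By (i) and (iv),
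\begin{equation}\label{eq:r}
r(N)=\begin{cases}\rank\HF(N)&\text{if $N$ is closed,}\\ 2\rank\SFH(N)&\text{if $N$ is balanced.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:sum}
If $N=N_0\#N_1$ is connected and balanced, then $r(N)=r(N_0)\,r(N_1)$.
\end{lemma}

\begin{proof}
Form $N^\circ$ by removing a ball centered on the summing sphere, with the new suture crossing that sphere twice. The rest of the sphere is a product disk, which decomposes $N^\circ$ into $N_0^\circ\sqcup N_1^\circ$. If both pieces are balanced, the claim follows from Theorem~\ref{thm:juhasz}(iii). If not, any diagram for $N_0^\circ\sqcup N_1^\circ$ has a component with $|\alpha|\neq|\beta|$. There are then no generators, and both sides are zero.
\end{proof}

We turn to the homological action~\cite[Section 2.1]{Ni}. Represent a class in $H_1(N,\partial N)$ by a relative $1$-cycle $\zeta$ on $\Sigma$, in general position with respect to $\alpha$ and $\beta$. For a domain $\phi$, let $\partial_\alpha\phi$ be the part of $\partial\phi$ lying on $\alpha$, and put $a(\phi)=\zeta\cdot\partial_\alpha\phi\in\F$. The chain map
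\[
A\x=\sum_{\y}\sum_{\phi\in D_1(\x,\y)}a(\phi)\,m(\phi)\,\y
\]
induces an endomorphism $A_\zeta$ of $\SFH(N)$. It depends only on the class of $\zeta$ and squares to zero, so it makes $\SFH(N)$ a module over $\F[X]/(X^2)$.

We quote the next two results in the form recorded in~\cite[Section 2]{Wang}. A \emph{nice} decomposition is one that satisfies the hypotheses of Juh\'asz's decomposition theorem~\cite[Theorem 1.3]{Juh08}. The term serves here only to connect the two statements.

\begin{theorem}[{\cite[Theorem 4.2]{Gabai}, \cite[Theorem 8.2]{Juh08}}]\label{thm:gabai}
Every taut balanced sutured manifold can be reduced to a balanced product by finitely many nice decompositions of balanced sutured manifolds.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{Ni}}]\label{thm:ni}
Let $N\rightsquigarrow N'$ be a nice decomposition of balanced sutured manifolds along $S$. Let $\zeta'$ be the image of $\zeta\in H_1(N,\partial N)$ in $H_1(N,\partial N\cup S)\cong H_1(N',\partial N')$. Then the module $(\SFH(N'),A_{\zeta'})$ is isomorphic to a direct summand of the module $(\SFH(N),A_\zeta)$.
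\end{theorem}

Statement (b) follows at once, as in \cite[Section 3]{Ni} and \cite[Lemma 3.1]{Wang}.

\begin{lemma}\label{lem:taut}
If $N$ is taut and balanced, then $\ker A_\zeta\neq\im A_\zeta$ for every $\zeta\in H_1(N,\partial N)$.
\end{lemma}

\begin{proof}
By Theorems~\ref{thm:gabai}, \ref{thm:ni} and~\ref{thm:juhasz}(ii), the module $\SFH(N)$ has a one-dimensional direct summand. Its generator lies in $\ker A_\zeta$ but not in $\im A_\zeta$.
\end{proof}

Finally, we need the standard count of broken disks that underlies $\partial^2=0$ when disks may cross basepoints. Let $(\Sigma,\alpha,\beta)$ be a diagram for a connected balanced sutured manifold, and form $\bS$ by capping some, but not all, of the circles of $\partial\Sigma$ with disks. Domains in $\bS$ may cover the caps.

\begin{theorem}[{\cite[Section 5]{OSlinks}, \cite[Sections 5--6]{AE}}]\label{thm:ends}
Suppose that exactly one component $P_\alpha$ of $\bS\setminus\alpha$ and exactly one component $P_\beta$ of $\bS\setminus\beta$ miss $\partial\bS$, and that both are planar. Then $P_\alpha,P_\beta\in D_2(\x,\x)$ for every $\x$, and each domain $\psi\in D_2(\x,\y)$ in $\bS$ satisfies
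\[
\sum_{\mathbf v}\ \sum_{\substack{\phi_1\in D_1(\x,\mathbf v),\ \phi_2\in D_1(\mathbf v,\y)\\ \phi_1+\phi_2=\psi}}m(\phi_1)\,m(\phi_2)=
\begin{cases}1&\text{if $\x=\y$ and $\psi\in\{P_\alpha,P_\beta\}$,}\\0&\text{otherwise.}\end{cases}
\]
\end{theorem}

Indeed, the left side counts the broken ends of the one-dimensional moduli space of $\psi$. Since $\bS$ is connected and has boundary, the only other ends are boundary degenerations, and these occur only for $\psi=P_\alpha$ or $P_\beta$. In those two cases their number is odd, because $\bS\setminus\alpha$ and $\bS\setminus\beta$ each have more than one component. This last count is \cite[Theorem 5.5]{OSlinks}, extended to sutured diagrams in \cite[Lemma 5.8]{AE}.

\section{Floer minimal knots and the homological action}\label{sec:proof}

We now come to the main theorem, whose statement we repeat.

\begin{mainagain}
Let $(Y,\gamma)$ be a balanced sutured manifold, and let $K\subset Y$ be a knot whose class in $H_1(Y;\Q)/H_1(\partial Y;\Q)$ vanishes. Assume that $\rank\SFH(Y(K),\gamma(K))=2\rank\SFH(Y,\gamma)\neq0$. Then $(Y,\gamma)=M\#(Y',\gamma)$, where $M$ is closed and contains $K$ as a Floer simple knot.
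\end{mainagain}

Components of $Y$ that miss $K$ multiply both ranks by the same factor, so we take $Y$ to be connected. By Poincar\'e--Lefschetz duality, the homological hypothesis says that
\begin{equation}\label{eq:star}
K\cdot S=0\quad\text{for every closed oriented surface $S\subset Y$.}\tag{$*$}
\end{equation}

Let $K$ be any knot satisfying \eqref{eq:star} in a connected balanced sutured manifold $Y$. Fix an admissible diagram $(\Sigma,\alpha,\beta)$ for $Y(K)$, with complex $(C,d)$. Two circles of $\partial\Sigma$ are meridians of $K$. Cap them with meridian disks to get a connected surface $\bS\subset Y$. The knot crosses $\bS$ at the centers $w$ and $z$ of the caps, with opposite signs. Since $\partial Y\neq\emptyset$, there is an arc $\zeta\subset\bS$ from $w$ to $\partial\bS$ that avoids the cap containing $z$. Its part in $\Sigma$ defines the maps $A$ and $A_\zeta$ for $Y(K)$.

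From now on domains are taken in $\bS$, and $n_w,n_z$ denote their multiplicities at $w,z$. Let $\mathcal R=\F[U,V]/(U^2,V^2)$, and define $\mathcal R$-linear endomorphisms of $C\otimes\mathcal R$ by
\begin{align*}
\partial\x&=\sum_{\y}\sum_{\phi\in D_1(\x,\y)}m(\phi)\,U^{n_w(\phi)}V^{n_z(\phi)}\,\y,\\
\bA\x&=\sum_{\y}\sum_{\phi\in D_1(\x,\y)}a(\phi)\,m(\phi)\,U^{n_w(\phi)}V^{n_z(\phi)}\,\y.
\end{align*}
These sums are finite. An infinite set of non-negative domains with the same $\x,\y,n_w,n_z$ would contain two whose difference is a non-zero, non-negative periodic domain in $\Sigma$, which admissibility forbids.

The constant terms of $\partial$ and $\bA$ are $d$ and $A$. Write $\Phi$ and $\Psi$ for the coefficients of $U$ and $V$ in $\partial$; these are the basepoint maps of~\cite{Sarkar}. The first lemma is the usual proof of \eqref{eq:sutured}, as in \cite[Proposition 7.1]{OSlinks}, with the first differential kept in view.

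\begin{lemma}\label{lem:collapse}
If $\rank\SFH(Y(K))=2\rank\SFH(Y)$, then $\Phi$ and $\Psi$ are null-homotopic chain maps of $(C,d)$.
\end{lemma}

\begin{proof}
A periodic domain $P$ in $\bS$, closed up with cores of the $2$-handles, is a $2$-cycle in $Y$ whose intersection number with $K$ is $\pm(n_z(P)-n_w(P))$. By \eqref{eq:star}, $n_z(P)=n_w(P)$. Hence there is an integer-valued function $g$ on the generators such that
\[
g(\x)-g(\y)=n_z(\phi)-n_w(\phi)
\]
for every domain $\phi$ from $\x$ to $\y$.

Adding to $\Sigma$ only the cap containing $z$ amounts to gluing a thickened meridian disk to $Y(K)$, so it gives a diagram for $Y^\circ$. This diagram is admissible, since its periodic domains have $n_z=n_w=0$ and therefore lie in $\Sigma$. Its differential counts the domains with $n_w=0$, so it is the sum of $d$, which preserves $g$, of $\Psi$, which lowers $g$ by one, and of terms that lower $g$ by more. Thus $\Psi$ is a chain map of $(C,d)$, and the filtration by $g$ gives a spectral sequence with first page $(\SFH(Y(K)),\Psi_*)$ converging to $\SFH(Y^\circ)$. It follows that
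\[
2\rank\SFH(Y)=\rank\SFH(Y^\circ)\leq\rank\SFH(Y(K))-2\rank\Psi_* .
\]
The hypothesis forces $\Psi_*=0$. Over a field, a chain map that vanishes on homology is null-homotopic. Exchanging $w$ and $z$ gives the same conclusion for $\Phi$.
\end{proof}

\begin{lemma}\label{lem:identity}
We have $\partial^2=0$ and $\partial\bA+\bA\partial=UV\cdot\id$.
\end{lemma}

\begin{proof}
The components of $\Sigma\setminus\alpha$ correspond to those of $R_-(\gamma(K))$, with the same genera and the same sutures on their boundaries. The only component of $R_-(\gamma(K))$ not adjacent to a suture of $Y$ is the annulus between the two meridians. So exactly one component $P_\alpha$ of $\bS\setminus\alpha$ misses $\partial\bS$, and it is planar and contains both $w$ and $z$. The same holds for $\beta$, and Theorem~\ref{thm:ends} applies.

Expand the compositions, and group the pairs of domains $\phi_1,\phi_2$ according to their sum. Since $n_w$, $n_z$ and $a$ are additive, Theorem~\ref{thm:ends} gives
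\[
\partial^2\x=(UV+UV)\,\x=0,\qquad
(\partial\bA+\bA\partial)\,\x=\bigl(a(P_\alpha)+a(P_\beta)\bigr)\,UV\,\x .
\]
The arc $\zeta$ starts inside $P_\alpha$ and ends outside it, so $a(P_\alpha)=\zeta\cdot\partial P_\alpha=1$. On the other hand $\partial_\alpha P_\beta=0$, so $a(P_\beta)=0$.
\end{proof}

Statement (a) is a formal consequence of these two lemmas.

\begin{proposition}\label{prop:acyclic}
If $\rank\SFH(Y(K))=2\rank\SFH(Y)$, then $\ker A_\zeta=\im A_\zeta$ in $\SFH(Y(K))$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:collapse}, write $\Phi=dh+hd$ and $\Psi=dk+kd$. The map $G=\id+Uh+Vk$ is invertible, with $G^{-1}\equiv G$ modulo $UV$. Conjugating by $G$ cancels the linear terms of $\partial$, so
\[
G\partial G^{-1}=d+UV\,\Theta,\qquad G\bA G^{-1}=A+UA_1+VA_2+UV\,B
\]
for some endomorphisms $\Theta,A_1,A_2,B$ of $C$. The conjugated maps still satisfy the identities of Lemma~\ref{lem:identity}. The coefficients of $UV$ in those identities are
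\[
d\Theta+\Theta d=0,\qquad \Theta A+A\Theta+dB+Bd=\id .
\]
Thus $\Theta$ induces a map $\Theta_*$ on $\SFH(Y(K))$ with $\Theta_*A_\zeta+A_\zeta\Theta_*=\id$. If $A_\zeta v=0$, then $v=A_\zeta\Theta_*v$. Hence $\ker A_\zeta\subset\im A_\zeta$, and the reverse inclusion holds because $A_\zeta^2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a prime decomposition of $Y(K)$~\cite[Chapter 3]{Hempel}. The summand containing the torus $\partial\nu(K)$ is not $S^1\times S^2$, so it is irreducible. Let $M$ be the result of gluing $\nu(K)$ back into this summand, and let $Y'$ be the sum of the other summands, or $S^3$ if there are none. With the inherited sutures,
\[
Y=M\#Y',\qquad Y(K)=M(K)\#Y'.
\]
Condition \eqref{eq:star} holds for $K\subset M$, since a closed surface in $M$ can be moved off the ball used to form the sum.

By hypothesis and \eqref{eq:r}, $r(Y(K))=2r(Y)\neq0$. Applying Lemma~\ref{lem:sum} to both sides and cancelling $r(Y')$, we obtain
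\begin{equation}\label{eq:summand}
r(M(K))=2r(M)\neq0 .
\end{equation}
In particular $M(K)$ is balanced and has non-zero sutured Floer homology. Being irreducible, it is taut by Theorem~\ref{thm:juhasz}(v).

Suppose that $\partial M\neq\emptyset$. Then $M$ is balanced, and \eqref{eq:summand} reads $\rank\SFH(M(K))=2\rank\SFH(M)$. Proposition~\ref{prop:acyclic}, applied to $K\subset M$, now contradicts Lemma~\ref{lem:taut}.

So $M$ is closed, and all of $\gamma$ lies on $Y'$. By \eqref{eq:star}, $K$ is rationally null-homologous in $M$. By \eqref{eq:r} and Theorem~\ref{thm:juhasz}(i), equation \eqref{eq:summand} reads $2\rank\HFK(K,M)=2\rank\HF(M)$. That is, $K$ is Floer simple in $M$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:acyclic} uses the rank equality only through $\Phi_*=\Psi_*=0$. The argument therefore locates the failure of minimality: if $K$ satisfies \eqref{eq:star} and $Y(K)$ is taut, then at least one of the two spectral sequences from $\SFH(Y(K))$ to $\SFH(Y^\circ)$ has a non-zero differential on its first page.
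\end{remark}

\end{document}
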